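# Serre's obstruction in every genus: quadrics through the intersection of two theta divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(A,\theta)$ be a principally polarized abelian variety of dimension $g\ge3$ over an arbitrary field, geometrically isomorphic to a non-hyperelliptic Jacobian. We define an intrinsic linear system on $\Theta\cap(\Theta+a)$ and prove that the quadrics containing its image cut out a form of the Segre variety $\mathbb P^{g-2}\times\mathbb P^{g-2}$. The Galois action on the two rulings is Serre's obstruction to $(A,\theta)$ being a Jacobian. This holds for every $a\ne0$, except that for $g\geq4$ in characteristic $2$ we require $a$ to be general. We deduce a formula for the obstruction in every genus and characteristic, with no rationality hypothesis.

## 1. Introduction

Let $k$ be a field with separable closure $k_s$. Let $(A,\theta)$ be a principally polarized abelian variety over $k$ of dimension $g\geq 3$, which over $\bar k$ is the Jacobian of a non-hyperelliptic curve. Throughout,
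$$n=g-1 .$$

By a theorem of Serre ([Se]; see also [LRZ, §1] and [FS, §2]), there are a curve $C/k$, a character $\varepsilon:\mathrm{Gal}(k_s/k)\to\{\pm1\}$ and a polarized isomorphism
$$\varphi:A_{k_s}\to (JC)_{k_s}\qquad\text{with}\qquad {}^\sigma\varphi=\varepsilon(\sigma)\varphi .$$
Moreover $(A,\theta)$ is a Jacobian over $k$ if and only if $\varepsilon=1$. (For hyperelliptic curves there is no obstruction.) Let $k_\varepsilon$ be the étale quadratic $k$-algebra defined by $\varepsilon$. The problem is to construct $k_\varepsilon$ from $(A,\theta)$ alone.

### Previous results

* For $g=3$ and $\operatorname{char}k\ne2$, the obstruction is given by a square root of the modular form $\chi_{18}$. See Lachaud–Ritzenthaler–Zykin [LRZ], Meagher [Me] and Ritzenthaler [Ri]. The paper [LRZ] also explains why the obvious generalization fails for $g>3$.
* Beauville and Ritzenthaler [BR] treat $g=3$ and $k$ perfect. They assume that $A$ has a rational theta divisor $\Theta$, and a rational point $a$ outside an explicit divisor $\Sigma_A$. The curve $\Theta\cap(\Theta+a)$ is then a double cover of a canonical curve of genus $4$. They prove that $\varepsilon$ is the Galois action on the rulings of the quadric containing that curve.
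* Fryers and Shepherd-Barron [FS, Theorem 2.8, Proposition 2.9] describe $\varepsilon$, without an auxiliary point, when $\operatorname{char}k=0$ or $g=3$. They recover the surface $C-C$ from $|2\Theta|$, using a theorem of Welters in characteristic $0$. Then $\varepsilon$ is the action on the two projections of its desingularization.

None of these results covers $g\ge4$ in positive characteristic.

### The construction

There is a canonical pair $(P,\Theta)$ over $k$, consisting of an $A$-torsor $P$ and an effective divisor $\Theta\subset P$ inducing $\theta$. Indeed, such a pair exists over $k_s$ and is unique up to a unique isomorphism of torsors, so it descends. If $A$ has a rational theta divisor, one can take $P=A$.

Let $\mathcal J_0\subset\mathcal O_\Theta$ be the ideal generated by the partial derivatives of local equations of $\Theta$, and let $\mathcal J$ be its integral closure. If the singular scheme of $\Theta$ is reduced, $\mathcal J$ is simply its ideal. If $g=3$, then $\mathcal J=\mathcal O_\Theta$.

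For $0\ne a\in A(k)$, put $\Theta_a=\Theta+a$, $Y_a=\Theta\cap\Theta_a$ and $\mathcal L=\mathcal O_P(\Theta+\Theta_a)$. Define
$$V_a=\operatorname{im}\big(H^0(\Theta,\mathcal J\otimes\mathcal L)\to H^0(Y_a,\mathcal L)\big),\qquad
I_a=\ker\big(\operatorname{Sym}^2V_a\to H^0(Y_a,\mathcal L^2)\big).$$
Let $S_a\subset\operatorname{Proj}\operatorname{Sym}V_a$ be the subscheme cut out by the quadrics in $I_a$.

**Theorem A.** *There is a dense open subset $A^\circ\subset A\smallsetminus\{0\}$, equal to $A\smallsetminus\{0\}$ if $\operatorname{char}k\neq2$ or $g=3$, such that the following holds for every $a\in A^\circ(k)$.*

1. *$\dim V_a=n^2$, and over $k_s$ the scheme $S_a$ is a Segre variety $\mathbb P^{n-1}\times\mathbb P^{n-1}\subset\mathbb P^{n^2-1}$.*
2. *The Galois group acts on the two rulings of $S_a$ through $\varepsilon$. More precisely, $S_a\cong|K+\varphi(a)|\times|K-\varphi(a)|$ if $\varepsilon=1$, and $S_a\cong\operatorname{Res}_{k_\varepsilon/k}|K+\varphi(a)|$ otherwise.*

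*The same holds over any field extension $k_1/k$, for every $a\in A^\circ(k_1)$.*

Here $K$ is the canonical class of $C$, and the linear systems are regarded as Severi–Brauer varieties.

For $g=3$, the space $I_a$ is spanned by one quadratic form, whose discriminant algebra is $k_\varepsilon$. In general the discriminant is replaced by the following piece of linear algebra. Let $\mathfrak g\subset\operatorname{End}V_a$ be the space of endomorphisms that preserve $I_a$ when acting as derivations. Put $\mathfrak p=\mathfrak g/k\cdot\mathrm{id}$. Composition induces a bilinear map $\beta:\mathfrak p\times\mathfrak p\to(\operatorname{End}V_a)/\mathfrak g$. Set
$$\mathcal K_a=\{f\in\operatorname{End}\mathfrak p\ :\ \text{there is } f'\in\operatorname{End}\mathfrak p\text{ with }\beta(fx,y)=\beta(x,f'y)\text{ for all }x,y\}.$$

**Theorem B.**

1. *For $a\in A^\circ(k_1)$, the space $\mathcal K_a$ is an algebra isomorphic to $k_\varepsilon\otimes_kk_1$.*
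2. *Let $\eta$ be the generic point of $A$. For every $k$ and every $g\ge 3$, the algebra $k_\varepsilon$ is the integral closure of $k$ in $\mathcal K_\eta$.*
3. *Suppose $\operatorname{char}k\ne2$. For each closed point $a$ of $A[2]\smallsetminus\{0\}$, write $\mathcal K_a\cong k(a)[X]/(X^2-d_a)$. Then $k_\varepsilon\cong k[X]/(X^2-d)$, where $d=\prod_aN_{k(a)/k}(d_a)$.*

### What is new

For $g=3$, Theorem A contains the main theorem of [BR]. It removes the perfectness of $k$ and the rational theta divisor, and it shrinks the excluded divisor $\Sigma_A$ to the single point $0$. For $g\ge4$ it extends that theorem to every genus. Theorem B determines the obstruction in all cases, including $g\geq 4$ in positive characteristic, which is not covered by [FS].

For $g\ge4$ in characteristic $2$, I do not know whether one can take $A^\circ=A\smallsetminus\{0\}$. This does not affect Theorem B(2).

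Several ingredients come from earlier work. The maps $t,t'$ of §3 and the Galois argument follow [BR], which builds on a construction of Recillas. Over $\mathbb C$, van Geemen and Izadi [vGI] identified the second order theta divisors containing a translate of $\operatorname{Sing}\Theta$ with a tangent space to the moduli space of rank two bundles. The linear statement in §3 should be regarded as a characteristic-free form of part of their work, and the method used there goes back to Green [G]. The main new step is the determination of the quadrics in §4.

## 2. Preliminaries

In §§2–4 the field is algebraically closed, and $C$ is a non-hyperelliptic curve of genus $g=n+1\geq 3$. We take $P=\operatorname{Pic}^nC$, with $\Theta$ the locus of effective classes. Write $H=H^0(C,K)$. By Max Noether's theorem, valid in all characteristics [SD], the map $\operatorname{Sym}^2H\to H^0(2K)$ is onto.

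### General position

A projective curve is *strange* if all its tangent lines at smooth points pass through one point. We use the following result [Ra, Lemma 1.1]: if an integral nondegenerate curve in $\mathbb P^r$, $r\ge3$, is not strange, then its general hyperplane section is in linearly general position.

**Lemma 1.** *Let $|M|$ be a base point free complete linear system on $C$, of degree $\le 2g-2$ and dimension $r\geq g-2$. Its general member is reduced. If $r=1$, or if $|M|$ maps $C$ birationally onto its image, then any $r$ points of a general member impose independent conditions on $|M|$.*

*Proof.* Suppose that a subsystem of dimension $\rho\ge1$ defines an inseparable map. That map factors through Frobenius, so the non-hyperelliptic Frobenius twist of $C$ carries a $g^\rho_d$ with $d\le g-1$. Clifford's theorem gives $2\rho<g-1$.

This inequality fails for $\rho=r$. So $|M|$ defines a separable map, and its general member is reduced.

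The second assertion is clear for $r\le2$. If $r\ge3$, the inequality also fails for $\rho=r-1$. Hence no projection of the image from a point is inseparable. The image is therefore not strange, and [Ra] applies. ∎

### The symmetric product

For a line bundle $M$ on $C$, let $\mathcal E_M$ be the tautological bundle on $C^{(m)}$, with fibre $H^0(M|_D)$ at $D$. Put $N_M=\det\mathcal E_M$. Recall that $\Omega^1_{C^{(m)}}=\mathcal E_K$. We have
$$h^0(C^{(m)},N_M)\le\binom{h^0(M)}m. \tag{1}$$
Indeed, sections of $N_M$ pull back injectively to skew-symmetric tensors in $H^0(M)^{\otimes m}$ that vanish on the diagonals of $C^m$. Such tensors are alternating. In characteristic $2$ this follows from the identity $\sum c_ie_i^2=(\sum\sqrt{c_i}\,e_i)^2$.

Let $u:C^{(n)}\to\Theta\subset P$ be the Abel–Jacobi map. Its codifferential is the evaluation map $H\otimes\mathcal O\to\mathcal E_K$. Let $Z\subset C^{(n)}$ be the subscheme defined by the maximal minors of this map, and let $C^\circ$ be its complement. Thus
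$$C^\circ=\{D\in C^{(n)}:h^0(D)=1\}.$$
For $D\in C^\circ$, let $\omega_D$ generate $H^0(K-D)$, and write $\operatorname{div}\omega_D=D+D^*$. The map $\iota:D\mapsto D^*$ is an involution of $C^\circ$.

We use the Riemann–Kempf theorem [K] in the following form. The map $u$ identifies $C^\circ$ with the smooth locus of $\Theta$. If $h^0(D)=2$, and $(\sigma_i)$, $(\tau_j)$ are bases of $H^0(D)$ and $H^0(K-D)$, then a local equation of $\Theta$ at $u(D)$ has leading term $\det(\sigma_i\tau_j)\in\operatorname{Sym}^2H$.

**Lemma 2.** *The scheme $Z$ is empty or Cohen–Macaulay of pure codimension $2$, and $\dim\operatorname{Sing}\Theta\le n-3$. There is an exact sequence*
$$0\to T_{C^{(n)}}\to H^*\otimes\mathcal O\to \mathcal I_Z\otimes u^*\mathcal O(\Theta)\to0. \tag{2}$$
*Moreover $\mathcal I_Z=\mathcal J_0\mathcal O_{C^{(n)}}$, and a local function $f$ on $\Theta$ lies in $\mathcal J$ if and only if $u^*f\in \mathcal I_Z$.*

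*Proof.* The variety of pairs $(D,[\omega])$ with $D\in C^{(n)}$ and $D\le\operatorname{div}\omega$ is finite over $|K|=\mathbb P^n$. By Lemma 1, the pairs with $D\in Z$ do not dominate $|K|$, so they form a set of dimension $\le n-1$. Hence $\dim Z\le n-2$, and the locus where $h^0(D)\ge3$ has dimension $\le n-3$. The fibres of $Z\to\operatorname{Sing}\Theta$ have positive dimension, which gives the bound on $\operatorname{Sing}\Theta$.

The Hilbert–Burch theorem now gives the assertion on $Z$. It also gives (2) with $N_K$ in place of $u^*\mathcal O(\Theta)$. Over $C^\circ$, compare this with the normal bundle sequence of $\Theta$ in $P$. We obtain an isomorphism $N_K\cong u^*\mathcal O(\Theta)$ that matches the minors with the partial derivatives. It extends across $Z$, which has codimension $2$. This proves (2) and the equality $\mathcal I_Z=\mathcal J_0\mathcal O_{C^{(n)}}$.

We claim that $\mathcal I_Z$ is integrally closed. Every component of $Z$ contains a point $D$ with $h^0(D)=2$. Choose $\sigma_1$ with divisor $D$, and put $x_{ij}=\sigma_i\tau_j\in H$. The image of $du_D$ is defined by the independent forms $x_{11},x_{12}$. For $w$ in this image, the polar form of $\det(x_{ij})$ takes the value
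$$x_{11}(v)x_{22}(w)-x_{12}(v)x_{21}(w)$$
at $(v,w)$. The forms $x_{21},x_{22}$ do not both lie in $\langle x_{11},x_{12}\rangle$, because multiplication by the nonconstant function $\sigma_2/\sigma_1$ cannot preserve a nonzero finite-dimensional space. So the displayed expression is not identically zero. In other words, some partial derivative of the equation of $\Theta$ pulls back to a function with nonzero differential at $D$.

It follows that at each generic point of $Z$ the ideal $\mathcal I_Z$ has the form $(x,y^m)$, where $x,y$ are regular parameters. Such an ideal is integrally closed, as one sees by reducing modulo $x$. Since $Z$ has no embedded points, the claim follows.

Thus $f\in\mathcal J$ implies $u^*f\in \mathcal I_Z$. The converse follows from the valuative criterion for integral dependence, since $u$ is proper and birational. ∎

## 3. The linear system

Fix $0\ne a\in JC$, and put $U=H^0(K+a)$ and $U'=H^0(K-a)$. Both spaces have dimension $n$.

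The scheme $Y_a$ is a complete intersection of two ample divisors in $P$. So it is Cohen–Macaulay of dimension $n-1$, and its Koszul resolution gives $h^0(\mathcal O_{Y_a})=1$. Let
$$Y^\circ=Y_a\smallsetminus(\operatorname{Sing}\Theta\cup\operatorname{Sing}\Theta_a)=\{(D,E)\in C^\circ\times C^\circ: D-E\sim a\}.$$
By Lemma 2 its complement has codimension $\geq2$ in $Y_a$. Hence line bundles on $Y_a$ have the same sections over $Y_a$ and over $Y^\circ$. In particular, regular functions on $Y^\circ$ are constant.

Define
$$\tau=(t,t'):Y^\circ\to|K+a|\times|K-a|,\qquad t=D+E^*,\quad t'=D^*+E .$$
The map $(D,E)\mapsto(D,E^*)$ identifies $Y^\circ$ with an open subscheme of the preimage of $|K+a|$ under the finite flat sum map $C^{(n)}\times C^{(n)}\to C^{(2n)}$. So $t$ is flat, and likewise $t'$.

**Proposition 3.** *We have $\dim V_a\le n^2$. There is an isomorphism $\tau^*\mathcal O(1,1)\cong\mathcal L|_{Y^\circ}$, under which $V_a$ contains $\tau^*(U^*\otimes U'^*)$.*

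*Proof.* If $h^0(M)=n$, let $\Delta(M)\subset C^{(n)}$ be the divisor of $\det(H^0(M)\otimes\mathcal O\to\mathcal E_M)$. For $0\neq b\in JC$, the complex $H^0(K+b)\otimes\mathcal O\to\mathcal E_{K+b}$ computes the cohomology of $K+b-D$. The determinantal description of $\Theta$, together with its symmetry under $L\mapsto K-L$, gives
$$u^*\Theta_b=\Delta(K+b),\qquad u^*\mathcal O(\Theta_b)=N_{K+b}.$$

*The upper bound.* Let $\nu:C\times C^{(n-1)}\to C^{(n)}$ be the sum map, and let $\mathcal D\subset C\times C^{(n-1)}$ be the universal divisor. We have $\mathcal E_M=\nu_*\mathrm{pr}_1^*M$. The exact sequence
$$0\to \mathrm{pr}_1^*M(-\mathcal D)\to\nu^*\mathcal E_M\to\mathrm{pr}_2^*\mathcal E_M\to0$$
gives $\nu^*N_M=(M\boxtimes N_M)(-\mathcal D)$. Taking $M=K$ shows that the relative dualizing sheaf of $\nu$ is $\mathcal O(\mathcal D)$. By duality, $T_{C^{(n)}}=\nu_*(\mathrm{pr}_1^*K^{-1}(\mathcal D))$, and therefore
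$$T_{C^{(n)}}\otimes N_{K+a}=\nu_*(a\boxtimes N_{K+a}).$$
Since $h^0(a)=0$ and $h^1(a)=n$, the Künneth formula and (1) give $h^1(T_{C^{(n)}}\otimes N_{K+a})\le n^2$.

Twist (2) by $N_{K+a}$. By (1) this line bundle has only one section on $C^{(n)}$, so
$$h^0(\Theta,\mathcal J\otimes\mathcal L)\le h^0(C^{(n)},\mathcal I_Z\otimes u^*\mathcal L)\le g+n^2 .$$
Let $\vartheta_b$ denote an equation of $\Theta_b$. The $g$ independent sections $\vartheta_a\,\partial_i\vartheta_0$ of $\mathcal J\otimes\mathcal L$ vanish on $Y_a$. Hence $\dim V_a\le n^2$.

*The inclusion.* For $p\in C$, put $X_p=p+C^{(n-1)}$ and $R_p=\Delta(K-p)$. For any $M$, the determinant of $\mathcal E_M\to\mathcal E_{M+q}$ has divisor $X_q$. For $p\ne q$ we have $H^0(K-p+q)=H^0(K-p)$. This gives Weil's decomposition
$$u^*\Theta_{q-p}=X_q+R_p .$$

On $C^\circ$, the symmetry of $\Theta$ gives $\iota^*(X_p+R_q)=X_q+R_p$, that is,
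$$\iota^*X_p-R_p=X_q-\iota^*R_q .$$
The left side is a multiple of the prime divisor $\iota^*X_p$, and the right side does not depend on $p$. So both sides vanish, and
$$u^*\Theta_{q-p}=X_q+\iota^*X_p\quad\text{on }C^\circ. \tag{3}$$

The divisor $X_p+R_p$ is defined by the determinant of $H^0(K-p)\otimes\mathcal O\to\mathcal E_K$, which lies in $\mathcal I_Z$. For general $p$, the divisor $X_p$ contains no associated point of $Z$. So the local equations of $R_p$ lie in $\mathcal I_Z$. By Lemma 2 and the theorem of the square, for general $p,q$ the product
$$y_{p,q}=\vartheta_{q-p}\,\vartheta_{a+p-q}$$
is a section of $\mathcal J\otimes\mathcal L$.

By (3), the divisor of $y_{p,q}$ on $Y^\circ$ is
$$\{q\le D\}+\{p\le D^*\}+\{p\le E\}+\{q\le E^*\}=t^*h_q+t'^*h'_p .$$
Here $h_q\subset|K+a|$ and $h'_p\subset|K-a|$ are the hyperplanes of divisors containing $q$ and $p$ respectively. Their pullbacks are Cartier divisors because $t$ and $t'$ are flat.

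This gives an isomorphism $\tau^*\mathcal O(1,1)\cong\mathcal L|_{Y^\circ}$. Since units on $Y^\circ$ are constant, each $y_{p,q}$ corresponds to a nonzero scalar multiple of $\tau^*(\mathrm{ev}_q\otimes\mathrm{ev}_p)$. The tensors $\mathrm{ev}_q\otimes\mathrm{ev}_p$, for general $p,q$, span $U^*\otimes U'^*$. ∎

## 4. The quadrics

Call $a\ne0$ *good* if no nonzero form of bidegree $(2,2)$ on $U\times U'$ vanishes at all points of $\tau(Y^\circ)$.

**Proposition 4.** *If $\operatorname{char}k\ne2$ or $g=3$, every $a\neq0$ is good. In all cases, the good points form a dense open subset of $JC$.*

We use two elementary observations. The first follows by taking $E=D'^*$ in the definition of $\tau$.

> $(*)$ If $s\in U$ has divisor $D+D'$ with $D,D'\in C^\circ$, then $([s],[\omega_D\omega_{D'}/s])\in\tau(Y^\circ)$.

**Lemma 5.** *Let $W$ be a vector space in characteristic $\ne2$. A quadratic form on $\operatorname{Sym}^2W$ that vanishes on all products $xy$ is zero.*

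*Proof.* Let $b$ be the polar form. Polarizing twice gives $b(xy,wz)=-b(wy,xz)$. For fixed $z$, the trilinear form $b(xy,wz)$ is thus symmetric in $x,y$ and skew in $x,w$. These two transpositions are conjugate in $\mathfrak S_3$, so the form is zero. ∎

*Proof of Proposition 4.* Let $F(s,s')$ be a form of bidegree $(2,2)$ vanishing on $\tau(Y^\circ)$. The system $|K+a|$ has a base point exactly when $a\in C-C$. Otherwise it defines a map of some degree $m$ onto a nondegenerate curve in $\mathbb P^{n-1}$, so $m(n-1)\le2n$. For $n\ge3$ this forces $m\le2$ or $m=n=3$. The following four cases are therefore exhaustive.

Case 1 is treated in every characteristic. In Cases 2–4 we assume that $\operatorname{char}k\ne2$ or $n=2$.

### Case 1: $a=p-q$

Here $|K+a|=p+|K-q|$ and $|K-a|=q+|K-p|$. The system $|K-q|$ is base point free. For $n\ge3$ it is birational, because the degree $m$ of its map divides $2n-1$ and satisfies $m(n-1)\le2n-1$.

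Let $\Gamma\in|K-q|$ be general, and let $\omega_0\in H$ have divisor $\Gamma+q$. Then $\omega_0(p)\ne0$. By Lemma 1, $\Gamma$ is reduced and $B+q\in C^\circ$ for every $B\le\Gamma$ of degree $n-1$.

For such a $B$, the space $H^0(K-B)$ has dimension $2$ and contains $\omega_0$. So $B+p\in C^\circ$ as well. The point $(B+p,B+q)\in Y^\circ$ has $t=\Gamma+p$. Its image under $t'$ is given by the element of $U'\cong H^0(K-p)$, unique up to a scalar, that vanishes on $B$.

Any $n$ points of $\Gamma$ form a divisor $(B+q)^*\in C^\circ$, so only multiples of $\omega_0$ vanish on them. Hence any $n$ of the evaluation forms $\lambda_x$ ($x\in\Gamma$) on $H^0(K-p)$ are independent.

Choose a subset $\Gamma_0\subset\Gamma$ of $n+1$ points. For each pair $\{x,y\}\subset\Gamma_0$, let $v_{xy}\in U'$ be the element obtained from $B=\Gamma_0-x-y$. The quadric $\lambda_x\lambda_y$ is nonzero at $v_{xy}$ and vanishes at all the other $v_{x'y'}$. There are $\binom{n+1}2$ pairs, and this is the dimension of the space of quadratic forms on $U'$. So evaluation at the $v_{xy}$ is an isomorphism.

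Thus $F(s,\cdot)=0$ for general $s$, and $F=0$.

### Case 2: $|K+a|$ is base point free, and $n=2$ or $m=1$

Let $s\in U$ be general and let $\Gamma=\operatorname{div}s$. By Lemma 1, $\Gamma$ consists of $2n$ distinct points, and $h^0(K+a-B)=1$ for every $B\le\Gamma$ of degree $n-1$. By Riemann–Roch,
$$h^0(K-(\Gamma-B))=h^0(B-a)=0 .$$
So any $n+1$ points of $\Gamma$ are independent in the canonical space $\mathbb P^n$. In particular $(*)$ applies to every partition $\Gamma=D+D'$ into two sets of $n$ points.

Let $W\subset\operatorname{Sym}^2H$ be the space of quadrics through $\Gamma$. By Noether's theorem, division by $s$ maps $W$ onto $U'$. Let $\Phi$ be the pullback of $F(s,\cdot)$ to $W$. It vanishes at all the products $\omega_D\omega_{D'}$, and it suffices to show that $\Phi=0$.

If $n=2$, then $\dim W=2$, and the three partitions give three distinct points of $\mathbb P(W)$. So $\Phi=0$.

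Now suppose $\operatorname{char}k\ne2$. On $|K|\times|K|$ consider the $2n$ bilinear forms $e_x(\omega,\omega')=\omega(x)\omega'(x)$, for $x\in\Gamma$. Their common zeros are exactly the points $([\omega_D],[\omega_{D'}])$. Near such a point the equations reduce to $\omega(x)=0$ for $x\in D$ and $\omega'(x)=0$ for $x\in D'$. So the $e_x$ define a reduced zero-dimensional complete intersection.

We have $H^i(\mathbb P^n\times\mathbb P^n,\mathcal O(j,j))=0$ for $0<i<2n$ and all $j$. The Koszul complex therefore shows that every $(2,2)$-form vanishing at these points lies in the ideal of the $e_x$. Extend $\Phi$ to a quadratic form on $\operatorname{Sym}^2H$. Then
$$\Phi(\omega\omega')=\sum_{x\in\Gamma}e_x(\omega,\omega')\,b_x(\omega,\omega')$$
for some bilinear forms $b_x$.

Averaging over the exchange of $\omega$ and $\omega'$, we may take the $b_x$ symmetric. Then $e_x$ and $b_x$ are linear forms on $\operatorname{Sym}^2H$, and Lemma 5 gives $\Phi=\sum e_xb_x$. The $e_x$ vanish on $W$, so $\Phi|_W=0$.

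### Case 3: $m=n=3$

The image of $C$ is a conic, so $K+a=2T$ for a $g^1_3$ denoted $T$. Then $T'=K-T$ is another $g^1_3$. We have $a=T-T'\neq0$ and $K-a=2T'$.

Let $T_x\in|T|$ and $T'_x\in|T'|$ be the members containing $x\in C$. For general $x,y$, the pair $(T_x-x+y,\ T'_x-x+y)$ lies in $Y^\circ$. Its image under $\tau$ is $(T_x+T_y,\ T'_x+T'_y)$.

Pull $F$ back along the surjective addition map $(|T|\times|T'|)^2\to|2T|\times|2T'|$. The result has bidegree $(2,2)$ on each factor $|T|\times|T'|$. It vanishes on $C'\times C'$, where $C'$ is the image of $C$ in $|T|\times|T'|$. Since $T\ne T'$, the curve $C'$ is integral of bidegree $(3,3)$, so it lies on no curve of bidegree $(2,2)$. Hence $F=0$.

### Case 4: $m=2$ and $n\ge3$

Here $\operatorname{char}k\ne2$. Let $\pi:C\to\bar C$ be the double cover of the normalization of the image. Then $K+a=\pi^*M$ with $\deg M=h^0(M)=n$. By Clifford's theorem $M$ is nonspecial, so $\bar C$ has genus $1$.

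Write $\pi_*\mathcal O_C=\mathcal O\oplus\delta^{-1}$. Then $\deg\delta=n$ and $K=\pi^*\delta$. Put $H_i=H^0(\bar C,i\delta)$. We have
$$H=H_1\oplus kz,\qquad U=H^0(M),\qquad U'=H^0(2\delta-M),$$
where $w=z^2\in H_2$ has simple zeros. For $\omega=\ell+cz$, put $\operatorname{Nm}\omega=\ell^2-c^2w\in H_2$.

Since $n\ge3$, the multiplication maps $U\otimes U'\to H_2$ and $\operatorname{Sym}^2H_1\to H_2$ are onto [Mu, Theorem 6]. Since $a\ne0$, we have $M\ne\delta$. So for every $0\neq s\in U$, restriction
$$H_1\to H^0(\delta|_{\operatorname{div}s})\quad\text{is bijective.} \tag{4}$$

Let $s\in U$ be general. Its zeros $e_1,\dots,e_n\in\bar C$ are distinct and are not branch points. Let $\ell_i\in H_1$ be a nonzero section vanishing at all $e_j$ with $j\ne i$. We apply $(*)$ to two kinds of partition of $\pi^*\operatorname{div}s$.

* Suppose that $\omega=\ell+cz$ has $c\neq0$ and that $s$ divides $\operatorname{Nm}\omega$. Then $\omega$ vanishes at exactly one point above each $e_i$. These points form a divisor $D$, and $\ell-cz$ vanishes on the complementary divisor $D'$. Both lie in $C^\circ$, by (4). Hence
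$$F(s,\operatorname{Nm}\omega/s)=0. \tag{5}$$
* Fix $i\neq j$. Let $D$ consist of $\pi^*e_i$ and one point above each $e_l$ with $l\ne i,j$, and let $D'$ be the complementary divisor. A form vanishing on $\pi^*e_i$ or on $\pi^*e_j$ has $c=0$. So $H^0(K-D)=k\ell_j$ and $H^0(K-D')=k\ell_i$. Hence
$$F(s,\ell_i\ell_j/s)=0. \tag{6}$$

**Step 1: the scheme $\mathcal N\subset U\times U'\times H$ defined by $ss'=\operatorname{Nm}\omega$ is reduced, and $F$ vanishes on it.**

This scheme is given by $2n$ equations in $3n+1$ variables. So all its components have dimension $\ge n+1$.

The locus $c=0$ in $\mathcal N$ has dimension $\le n$. Indeed, if $s=0$ then $\ell=0$, and only $s'$ varies. If $s\neq0$, then $s'$ is determined by $s$ and $\ell$. The sections $s$ with exactly $j$ distinct zeros form a set of dimension $\le j$, because fixing the divisor class imposes one condition on the $j$ points. The sections $\ell$ vanishing at these points form a space of dimension $n-j$, by (4).

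On the locus $c\ne0$ we have $s\neq 0$, since $w$ is not a square. There the projection to $(s,c)$ has finite fibres. By (4), it suffices to check that the congruence $\ell^2\equiv c^2w \pmod s$ has finitely many local solutions at each zero of $s$. There are two if $w$ does not vanish there. If $w$ vanishes there, a solution exists only when the zero of $s$ is simple, and it is then unique.

So every component of $\mathcal N$ has dimension $n+1$ and dominates the space of pairs $(s,c)$. The general fibre is defined by the equations $\ell(e_i)^2=c^2w(e_i)$, and is reduced. Thus $\mathcal N$ is a generically reduced complete intersection, hence reduced. By (5), $F$ vanishes on it.

**Step 2: $F(s,s')=\Phi(ss')$ for a quadratic form $\Phi$ on $H_2$ with $\Phi\circ\operatorname{Nm}=0$.**

Let $(\lambda_i)$ be a basis of $H_2^*$. By Step 1,
$$F=\sum_i\big(\lambda_i(ss')-\lambda_i(\operatorname{Nm}\omega)\big)\,G_i$$
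for some quadratic forms $G_i$. Keep only the part of weight $0$ for the scaling $(s,s')\mapsto(xs,x^{-1}s')$. We may then assume that $G_i=b_i(s,s')+Q_i(\omega)$, with $b_i$ bilinear and $Q_i$ quadratic. Comparing degrees in $\omega$ gives
$$F=\sum\lambda_i(ss')\,b_i,\qquad \sum\lambda_i(ss')\,Q_i=\sum\lambda_i(\operatorname{Nm}\omega)\,b_i,\qquad\sum\lambda_i(\operatorname{Nm}\omega)\,Q_i=0 .$$

By the surjectivity of the two multiplication maps, the forms $\lambda_i(ss')$ are linearly independent, and so are the forms $\lambda_i(\operatorname{Nm}\omega)$. The middle identity therefore gives constants $c_{ij}$ with
$$b_i=\sum_jc_{ij}\lambda_j(ss'),\qquad Q_j=\sum_ic_{ij}\lambda_i(\operatorname{Nm}\omega).$$
The other two identities show that $\Phi=\sum c_{ij}\lambda_i\lambda_j$ has the required properties.

**Step 3: $\Phi=0$.**

We have $\Phi(\ell^2)=0$ for all $\ell\in H_1$. Polarizing shows that $\ell^2$ and $\ell\ell'$ are orthogonal for $\Phi$. So $\Phi(\ell\ell')$ is unchanged under $\ell'\mapsto\ell'+x\ell$. Being symmetric and biquadratic, it defines a section $\kappa$ of $\mathcal O(2)$ on the Grassmannian $\mathrm{Gr}(2,H_1)$.

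We prove the following by descending induction on $d$: the section $\kappa$ vanishes on every pencil in $H^0(\delta-G)$, for every effective divisor $G$ of degree $d\le n-2$.

For $d=n-2$, equation (6) says that $\kappa$ vanishes at $\langle\ell_i,\ell_j\rangle=H^0(\delta-G)$, where $G=\sum_{l\ne i,j}e_l$. A general effective divisor of degree $n-2$ has this form. The assertion for all $G$ follows by continuity.

Let $d\le n-3$, and let $\Lambda\subset H^0(\delta-G)$ be a general subspace of dimension $3$. The map $\operatorname{Sym}^2\Lambda\to H_2$ is injective. Indeed this is an open condition, and it holds for $\Lambda=H^0(\delta-G-G')$ with $G'$ effective of degree $n-d-3$.

As $e\in\bar C$ varies, the pencils $\Lambda\cap H^0(\delta-G-e)$ therefore trace out a curve in the plane $\mathrm{Gr}(2,\Lambda)$ that lies on no conic. By induction $\kappa$ vanishes on this curve, so it vanishes on the whole plane. A general pencil in $H^0(\delta-G)$ lies in such a $\Lambda$. This completes the induction.

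Taking $d=0$ gives $\Phi(\ell\ell')=0$ for all $\ell,\ell'$. By Lemma 5 and the surjectivity of $\operatorname{Sym}^2H_1\to H_2$, we get $\Phi=0$. Hence $F=0$.

### Openness, in every characteristic

Let $\mathbb F\to JC\smallsetminus\{0\}$ be the projective bundle of $(2,2)$-forms on $|K+a|\times|K-a|$. The schemes $Y^\circ$ are the fibres of the difference map
$$\mathcal Y=\{(D,E)\in C^\circ\times C^\circ:D\ne E\}\to JC\smallsetminus\{0\}.$$
This map is flat, being an equidimensional map of smooth varieties. So the projection $\mathcal Y\times_{JC}\mathbb F\to\mathbb F$ is open.

Hence the pairs $(a,[F])$ for which $F$ is nonzero somewhere on $\tau(Y^\circ)$ form an open subset of $\mathbb F$. The image of its complement in $JC\smallsetminus\{0\}$ is closed, and this image is the set of points that are not good. By Case 1 it is a proper subset. ∎

## 5. Proofs of the theorems

We return to an arbitrary field $k$. Let $\psi:P_{k_s}\to(\operatorname{Pic}^nC)_{k_s}$ be the unique $\varphi$-equivariant isomorphism that matches the theta divisors. By uniqueness,
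$${}^\sigma\psi=\psi\ \text{ if }\varepsilon(\sigma)=1,\qquad{}^\sigma\psi=K-\psi\ \text{ if }\varepsilon(\sigma)=-1. \tag{7}$$

The description of $\mathcal J$ in Lemma 2 already holds over $k_s$. One implication descends from $\bar k$, and the other is the valuative criterion. This description commutes with field extension, and integral closure is compatible with Galois descent. Hence $\mathcal J$, $V_a$, $I_a$, $S_a$ and $\mathcal K_a$ commute with all field extensions.

### Proof of Theorem A

Let $A^\circ$ be the complement in $A\smallsetminus\{0\}$ of the image of the closed set of points of $A_{\bar k}\smallsetminus\{0\}$ that are not good. By Proposition 4, $A^\circ$ is open and dense, and it equals $A\smallsetminus\{0\}$ if $\operatorname{char}k\neq2$ or $g=3$. The construction of that closed set in §4 commutes with field extension. So all geometric points of $A^\circ$ are good, and it suffices to treat $a\in A^\circ(k)$. Put $\alpha=\varphi(a)$.

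First work over $\bar k$. No nonzero $(1,1)$-form vanishes on $\tau(Y^\circ)$, since its square would vanish too. So Proposition 3 gives an isomorphism
$$\tau^*:U^*\otimes U'^*\xrightarrow{\ \sim\ }V_a .$$
The multiplication map factors as
$$\operatorname{Sym}^2(U^*\otimes U'^*)\to\operatorname{Sym}^2U^*\otimes\operatorname{Sym}^2U'^*\to H^0(Y^\circ,\mathcal L^2)=H^0(Y_a,\mathcal L^2).$$
The second arrow is injective because $\alpha$ is good. Hence $I_a$ is the kernel of the first arrow, which is spanned by the $2\times2$ minors. These generate the ideal of the Segre variety. So $S_a$ is the image of a Segre embedding
$$j:|K+\alpha|\times|K-\alpha|\to\operatorname{Proj}\operatorname{Sym}V_a,$$
and $j\circ\tau$ is the map defined by $V_a$.

The space $\operatorname{Hom}(\tau^*\mathcal O(1,1),\mathcal L|_{Y^\circ})$ is one-dimensional, and its formation commutes with field extension. So $j$ is defined over $k_s$, and it is the only Segre embedding whose composite with $\tau$ is the map defined by $V_a$. This proves (1).

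Let $y\in Y^\circ(k_s)$ correspond under $\psi$ to $(D,E)$. If $\varepsilon(\sigma)=1$, then $\sigma y$ corresponds to $(\sigma D,\sigma E)$. If $\varepsilon(\sigma)=-1$, then $\sigma\alpha=-\alpha$, and by (7) the point $\sigma y$ corresponds to $(\sigma D^*,\sigma E^*)$. In the latter case
$$t(\sigma y)=\sigma(t'(y)),\qquad t'(\sigma y)=\sigma(t(y)).$$
The same computation applies to points with values in any $k_s$-scheme.

Thus $\tau$ descends to a $k$-morphism from $Y^\circ$ to the variety named in (2). On that variety, $\sigma$ exchanges the two factors exactly when $\varepsilon(\sigma)=-1$. By its uniqueness, $j$ is Galois equivariant, so it descends to an isomorphism of that variety onto $S_a$. This proves (2). ∎

When $g=3$ and the hypotheses of [BR] hold, $t$ and $t'$ are the maps of [BR, §2]. It is shown there that $j\circ\tau$ induces the canonical embedding of the genus $4$ quotient of $Y_a$. So $S_a$ is the quadric of Beauville and Ritzenthaler.

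### Proof of Theorem B

(1) We may assume $k_1=k$. We compute over $k_s$, where $V_a=U^*\otimes U'^*$. Put $\mathfrak a=\operatorname{End}(U^*)/k_s$ and $\mathfrak a'=\operatorname{End}(U'^*)/k_s$.

An element of $\mathfrak g$ induces a vector field on $S_a$. If this vector field is zero, every decomposable tensor is an eigenvector of the transposed endomorphism, so the element is scalar. By the Euler sequence, $H^0(S_a,T_{S_a})=\mathfrak a\oplus\mathfrak a'$. It follows that
$$\mathfrak g=\operatorname{End}(U^*)\otimes1+1\otimes\operatorname{End}(U'^*),\qquad\mathfrak p=\mathfrak a\oplus\mathfrak a',\qquad(\operatorname{End}V_a)/\mathfrak g=\mathfrak a\otimes\mathfrak a',$$
and that $\beta(x+x',y+y')=x\otimes y'+y\otimes x'$.

Let $f,f'$ be as in the definition of $\mathcal K_a$. For $x,y\in\mathfrak a$, the defining identity reads
$$y\otimes(fx)_{\mathfrak a'}=x\otimes(f'y)_{\mathfrak a'}.$$
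Since $\dim\mathfrak a\ge3$, we can take $x$ and $y$ independent. This shows that $f$ and $f'$ preserve $\mathfrak a$. Likewise they preserve $\mathfrak a'$.

For $x\in\mathfrak a$ and $y'\in\mathfrak a'$, the identity now reads $fx\otimes y'=x\otimes f'y'$. So $f$ is a scalar $\lambda$ on $\mathfrak a$. Similarly it is a scalar $\mu$ on $\mathfrak a'$. Conversely, $f=(\lambda,\mu)$ and $f'=(\mu,\lambda)$ satisfy the identity.

Thus $\mathcal K_a\otimes k_s=k_s\times k_s$, and its two primitive idempotents correspond to the two rulings of $S_a$. By Theorem A, $\mathcal K_a\cong k_\varepsilon$.

(2) The generic point lies in $A^\circ$, so $\mathcal K_\eta\cong k_\varepsilon\otimes_kk(A)$. Since $A$ is geometrically integral, the integral closure of $k$ in this algebra is $k_\varepsilon$.

(3) Write $k_\varepsilon=k[X]/(X^2-e)$. All nonzero $2$-torsion points lie in $A^\circ$. By (1), $d_a\equiv e$ modulo squares in $k(a)^\times$. Taking norms gives
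$$d\equiv e^{\,2^{2g}-1}\equiv e\pmod{k^{\times2}}.$$
This proves (3). ∎
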